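# THE SCHWARZIAN UNIVALENCE CRITERION IN INFINITELY CONNECTED DOMAINS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Theorems of Ahlfors, Gehring and Osgood describe the finitely connected plane domains in which a small Schwarzian derivative forces univalence. We consider the corresponding problem in infinite connectivity and solve it for John domains. The criterion holds if and only if the complementary components are points or uniform quasidisks and are uniformly relatively separated. The same condition characterizes the John domains that are rigid for locally bilipschitz maps. We then construct a bounded domain that satisfies the criterion although one of its affine images does not. Hence, for general domains, no quasiconformally invariant characterization exists, nor even a bilipschitz invariant one.

2020 *Mathematics Subject Classification.* Primary: 30C55, 30C62; Secondary: 30F45.

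*Key words and phrases.* Schwarzian derivative, inner radius of univalence, John domains, quasidisks, rigid domains.

## 1. Introduction and Main Results

Our subject is the univalence of functions with small Schwarzian derivative in domains of arbitrary connectivity. Unless stated otherwise, $D\subset\mathbb C$ is a domain with at least two finite boundary points, $d(z)=\operatorname{dist}(z,\partial D)$, and $\rho_D$ is the hyperbolic density of curvature $-4$. The components of $\widehat{\mathbb C}\setminus D$ are called the *holes* of $D$.

The Schwarzian derivative of a locally injective meromorphic function $f$ is
$$S_f=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .$$
The *inner radius of univalence* $\sigma(D)$ is the supremum of those $\varepsilon\ge0$ for which $|S_f|\le\varepsilon\rho_D^2$ forces $f$ to be injective in $D$. The *Schwarzian univalence criterion* holds in $D$ if $\sigma(D)>0$. A companion notion comes from John's work on elasticity [12]: $D$ is *rigid* if, for some $L>1$, every locally $L$-bilipschitz map $D\to\mathbb C$ is injective.

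Nehari [17] proved the criterion for disks and Ahlfors [1] for quasidisks. Gehring showed that a simply connected domain must be a quasidisk if it satisfies the criterion [7] or is rigid [8]. By a theorem of Osgood [19], a finitely connected domain satisfies the criterion exactly when each boundary component is a point or a quasicircle.

This description fails in infinite connectivity, as the functions $e^{\varepsilon z}$ in the complement of a lattice of disks show; see also Beardon and Gehring [3]. Martio and Sarvas [14] proved that uniform domains of any connectivity satisfy the criterion and are rigid. For related work we refer to [2, 9, 10, 11], and for a version for harmonic mappings to [6]. Uniformity is not necessary, however. To our knowledge, it has remained open how the Ahlfors–Gehring–Osgood theorem extends to infinite connectivity, and even whether the criterion is preserved by quasiconformal maps of the plane.

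We first treat John domains. We call $D$ *$a$-John*, $a\ge1$, if for every $z\in D$ and $0<r<\operatorname{diam}D$ there is a curve $\gamma\subset D$ from $z$ to a point $w$ such that $\ell(\gamma)\le r$, $d(w)\ge r/a$ and
$$\ell(\gamma[z,u])\le a\,d(u)\quad\text{for all }u\in\gamma. \tag{1.1}$$
This follows from the usual definition by double cone arcs [16], and is equivalent to it for bounded domains.

**Definition 1.1.** Let $c>1$. We call $D$ a *$c$-separated quasicircle domain* if every nondegenerate hole is a closed $c$-quasidisk, and
$$\min\{\operatorname{diam}E,\operatorname{diam}F\}\le c\operatorname{dist}(E,F)$$
for distinct nondegenerate holes $E,F$. We call $D$ *$c$-annularly connected* if, for all $x\in\mathbb C$ and $r>0$, any two points of $D\cap\partial B(x,r)$ can be joined in $D\cap\{r/c<|z-x|<cr\}$.

Conditions of both kinds are familiar from quasisymmetric uniformization, see [5, 15].

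**Theorem 1.2.** *For an $a$-John domain $D$, the following are equivalent.*

1. *$\sigma(D)>0$.*
2. *For some $\varepsilon>0$, every locally injective meromorphic function with $|S_f|\le\varepsilon/d^2$ in $D$ is injective.*
3. *$D$ is rigid.*
4. *$D$ is a separated quasicircle domain.*
5. *$D$ is annularly connected.*

*The equivalence is quantitative, with dependence on $a$. The implications $(2)\Rightarrow(1)\Rightarrow(4)\Rightarrow(5)$ and $(3)\Rightarrow(5)$ hold in every domain.*

Finitely connected quasicircle domains and uniform domains are John, so they fall under Theorem 1.2. So do many non-uniform domains, such as $\mathbb C\setminus\bigcup_{n\in\mathbb Z}\overline B(n,1/4)$.

One might hope to describe all domains with $\sigma(D)>0$ by adding to (4) some further condition, such as porosity of the boundary, quasiconvexity or a modulus estimate. Our second result rules out all descriptions of this kind.

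**Theorem 1.3.** *There are a bounded domain $D$ with uniformly perfect boundary and a linear map $A(x+iy)=Kx+iy$, $K>1$, such that*
$$\sigma(D)>0\qquad\text{and}\qquad\sigma(A(D))=0.$$

We do not give a characterization for arbitrary domains. Theorem 1.3 shows that any such characterization must involve a property that an affine map can destroy. Two corollaries record the contrast between the theorems.

**Corollary 1.4.** *Among bounded John domains, the Schwarzian univalence criterion and rigidity are invariant under quasiconformal maps of $\mathbb C$.*

**Corollary 1.5.** *For every $L>1$, some $L$-bilipschitz linear map takes a bounded domain that satisfies the criterion onto one that does not.*

Section 2 collects the known results that we need. Theorem 1.2 is proved in Subsections 3.1 and 3.2, and Theorem 1.3 in Subsections 3.3–3.5. The corollaries are derived in Section 4.

## 2. Preliminaries

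We write $B(x,r)$ for an open disk, $\mathbb T$ for the unit circle, and $\mathcal P$ for the space of complex polynomials of degree at most two.

The density $\rho_D$ decreases as $D$ increases, and $\rho_D\le1/d$. If $D\subset\mathbb C$ is simply connected, then $\rho_D\ge1/(4d)$. If $D$ is bounded and $\partial D$ is uniformly perfect, then $\inf_D\rho_Dd>0$ by [4]. The number $\sigma$ is Möbius invariant, and is thereby defined for hyperbolic domains in $\widehat{\mathbb C}$.

We use the following facts of plane topology, see [18, 20].

- **(T1)** If a closed subset of $\widehat{\mathbb C}$ separates two points, then so does one of its components. In particular, if the union of two disjoint closed sets separates them, then so does one of the two sets.
- **(T2)** Every hole has arbitrarily small neighborhoods in $\widehat{\mathbb C}\setminus D$ that are relatively open and closed. The union of the holes that meet a given closed set is closed.
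- **(T3)** The complement of a hole $E$ is a simply connected domain. If $F$ is a continuum disjoint from $E$, then some Jordan curve in $D$ separates $E$ from $F$ (Zoretti's theorem).

A closed $c$-quasidisk $E$ is the image of a closed disk on the sphere under a $c$-quasiconformal map of $\widehat{\mathbb C}$. There is $b=b(c)>1$ with the following properties.

- **(Q1)** If $z\in E\cap\mathbb C$ and $0<r<\operatorname{diam}E$, then $E\cap B(z,r)$ contains a disk of radius $r/b$.
- **(Q2)** Points of $E\cap\overline B(x,r)$ can be joined in $E\cap\overline B(x,br)$, and points of $E\setminus B(x,r)$ can be joined in $E\setminus B(x,r/b)$.
- **(Q3)** $\mathbb C\setminus E$ is $b$-annularly connected.

Indeed, these statements are elementary for disks on the sphere; for (Q3), note that such a disk meets every round annulus in a connected set. The quasiconformal map may be taken to fix $\infty$. It is then quasisymmetric in $\mathbb C$, and so preserves the three properties quantitatively.

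**Theorem 2.1.** (Gehring [7], see also [13]) *If $\Omega\subset\widehat{\mathbb C}$ is a simply connected hyperbolic domain and $\sigma(\Omega)\ge s>0$, then $\Omega$ is a $c$-quasidisk with $c=c(s)$.*

## 3. Proofs of Main Results

### 3.1. Approximation by Möbius transformations

For a map $f:D\to\widehat{\mathbb C}$ and a bounded set $X\subset\mathbb C$, put
$$e(X)=\inf_T\ \sup_{z\in X\cap D}|Tf(z)-z|,$$
where $T$ runs over the Möbius transformations and $Tf=T\circ f$. Note that
$$e(\{x,y\})<|x-y|/2\quad\text{implies}\quad f(x)\ne f(y). \tag{3.1}$$
We call $f$ *$\varepsilon$-Möbius* if it is continuous and $e(B(z,t/2))\le\varepsilon t$ whenever $B(z,t)\subset D$. This property passes to subdomains. The next lemma will be used at all scales.

**Lemma 3.1.** *For $R\ge1$ there is $C=C(R)$ with the following property. Let $X_1,X_2$ lie in a disk $B$ of radius $R$, and let $X_1\cap X_2\cap D$ contain three points at mutual distances at least $1/R$. Suppose that Möbius transformations $T_1,T_2$ satisfy $|T_if-\mathrm{id}|\le t\le1/C$ on $X_i\cap D$. Then there is $P\in\mathcal P$ such that $|P|+|T_1T_2^{-1}-\mathrm{id}|\le Ct$ on $2B$ and*
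$$|T_1f-T_2f-P|\le Ct^2\quad\text{on }X_2\cap D. \tag{3.2}$$
*Moreover, $e(X_1\cup X_2)\le Ct$.*

*Proof.* Let $B$ be centered at $0$. Let $z_j'$ and $z_j''$ be the images of the three points under $T_2f$ and $T_1f$, respectively. The linear system
$$\alpha+\beta z_j'+\gamma z_j'z_j''=z_j''-z_j',\qquad j=1,2,3,$$
is a small perturbation of a Vandermonde system, so it has a solution of size $O(t)$. Since three values determine a Möbius transformation,
$$T_1T_2^{-1}(z)=\frac{(1+\beta)z+\alpha}{1-\gamma z}=z+\alpha+\beta z+\gamma z^2+O(t^2)\quad\text{on }2B. \tag{3.3}$$
Take $P=\alpha+\beta z+\gamma z^2$. The remaining assertions follow on substituting $T_2f(z)=z+O(t)$. $\square$

**Lemma 3.2.** *For every $\varepsilon>0$ there is $\eta>0$, independent of $D$, such that the following hold. If $f$ is locally injective and meromorphic with $|S_f|\le\eta/d^2$, then $f$ is $\varepsilon$-Möbius. If $f$ is locally $(1+\eta)$-bilipschitz, then $f$ or $\bar f$ is $\varepsilon$-Möbius.*

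*Proof.* We may normalize $B(z,t)$ to be the unit disk. In the first case $|S_f|\le16\eta$ on $B(0,3/4)$. There the equation $u''+\frac12S_fu=0$ has solutions $u_1=z+O(\eta)$ and $u_2=1+O(\eta)$, and $u_1/u_2=Tf$ for some $T$.

In the second case we may assume that $f$ is sense-preserving and $f(0)=0$. These maps are uniformly Lipschitz. Any limit as $\eta\to0$ is holomorphic, and its Jacobian equals $1$ by weak continuity of Jacobians. It is therefore a rotation, and the assertion follows by compactness. $\square$

The following is a form of the chaining argument of Martio and Sarvas [14].

**Lemma 3.3.** *For $a\ge1$ there is $C=C(a)$ with the following property. Let $f$ be $\varepsilon$-Möbius with $0<\varepsilon\le1/C$, and let $\gamma$ be a curve from $z$ to $w$ satisfying (1.1). If $|Tf-\mathrm{id}|\le2\varepsilon d(w)$ on $B(w,d(w)/2)$, then $|Tf-\mathrm{id}|\le C\varepsilon d(w)$ on $\gamma$.*

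*Proof.* Terminal subcurves of $\gamma$ also satisfy (1.1), so it suffices to consider the point $z$. Choose successive points $w=w_0,\dots,w_n=z$ on $\gamma$ with $\ell(\gamma[w_{j+1},w_j])=d_j/10$, where $d_j=d(w_j)$; the last step may be shorter. By (1.1),
$$\sum_{i=j}^nd_i\le(12a+2)\,d_j. \tag{3.4}$$
Choose $T_j$, with $T_0=T$, such that $|T_jf-\mathrm{id}|\le2\varepsilon d_j$ on $B(w_j,d_j/2)$. Two consecutive disks both contain $B(w_j,d_j/4)$. By Lemma 3.1, $T_jT_{j+1}^{-1}$ moves the points of $\overline B(w_j,(a+1)d_j)$ by at most $C'\varepsilon d_j$, where $C'=C'(a)\ge2$.

Put $t_j=|T_jf(z)-z|$. Then $t_n\le2\varepsilon d_n$, and $t_j\le t_{j+1}+C'\varepsilon d_j$ as long as $t_{j+1}\le d_j$. For small $\varepsilon$, downward induction and (3.4) give
$$t_j\le C'\varepsilon\sum_{i\ge j}d_i\le C\varepsilon d_j. \qquad\square$$

### 3.2. Univalence in John domains

We begin with the sufficiency of annular connectivity. At each scale, a John domain is covered by boundedly many sets on which $f$ is nearly Möbius. The next lemma will show that these sets overlap in enough points.

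**Lemma 3.4.** *Let $D$ be $c$-annularly connected, $p,q\in D\cap B(0,3)$ and $0<t\le1$. Let $Y$ consist of at most $m$ points, with $\operatorname{dist}(\{p,q\},Y)\ge t$. Then $p$ and $q$ can be joined in $D\cap B(0,3c+1)$ by a curve at distance at least $(4c^2)^{-m}t$ from $Y$.*

*Proof.* Join $p$ to $q$ in $D$. Replacing the part between the first and last visits to $\partial B(0,3)$, we obtain a curve in $D\cap B(0,3c)$.

Put $t_j=(4c^2)^{-j}t$, and suppose that the curve has distance at least $t_j$ from the first $j$ points of $Y$. Let $y$ be the next point and $s=t_j/(4c)$. If the curve meets $\partial B(y,s)$, replace the part between the first and last visits by a curve in $D\cap\{s/c<|z-y|<cs\}$. The new points lie within $(c+1)s\le t_j/2$ of the old curve. Hence the new curve has distance at least $t_{j+1}$ from the first $j+1$ points. Since $\sum_j t_j/2<1$, the final curve lies in $B(0,3c+1)$. $\square$

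**Proposition 3.5.** *If $D$ is $a$-John and $c$-annularly connected, then every $\varepsilon$-Möbius map of $D$ is injective, for some $\varepsilon=\varepsilon(a,c)>0$.*

*Proof.* Let $x,y\in D$ be distinct. We may assume that $x=0$ and $|y|=1$. If $d(0)>2$, then $e(\{x,y\})\le3\varepsilon$ and (3.1) applies. So let $d(0)\le2$. Constants below depend only on $a$ and $c$.

Choose a maximal $1/(10a)$-separated subset $\{w_1,\dots,w_n\}$ of
$$\{w\in D:\ |w|\le3c+2,\ d(w)\ge1/a\}.$$
Then $n\le C$ and $d(w_i)\le C$. Apply the John condition with $r=1$ and append a segment. This joins each $u\in D\cap B(0,3c+1)$ to some $w_i$ by a curve of length at most $1.1$ that satisfies (1.1) with constant $2a$. By Lemma 3.3, there are Möbius transformations $T_i$ such that the open sets
$$U_i=\{u\in D\cap B(0,3c+3):\ |T_if(u)-u|<C\varepsilon\}$$
cover $D\cap B(0,3c+1)$, and $U_i\supset B_i:=B(w_i,1/(2a))$. Moreover, $x\in U_k$ and $y\in U_l$ for some $k,l$ with $B_k\cup B_l\subset B(0,3)$.

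Put $t=1/(4an)$ and $\theta=(4c^2)^{-n^2}t$. Call $i$ and $j$ adjacent if $U_i\cap U_j$ contains three points at mutual distances at least $\theta$. We claim that $k$ and $l$ lie in the same component of this graph.

For each non-adjacent pair choose a maximal $\theta$-separated subset of $U_i\cap U_j$, and let $Y$ be the union of these sets. It has at most $n^2$ points. Comparing areas, we find $p\in B_k$ and $q\in B_l$ at distance at least $t$ from $Y$. Lemma 3.4 gives a curve from $p$ to $q$ that is covered by the $U_i$ and misses $U_i\cap U_j$ for every non-adjacent pair. The claim follows because the curve is connected.

At most $n$ applications of Lemma 3.1 now give $e(\{x,y\})\le C\varepsilon$. For small $\varepsilon$, (3.1) completes the proof. $\square$

We turn to the implications that hold in every domain.

**Lemma 3.6.** *Separated quasicircle domains and rigid domains are annularly connected, quantitatively.*

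*Proof.* By a similarity, it suffices to consider two points $z_1,z_2\in D\cap\mathbb T$.

Let $D$ be a $c$-separated quasicircle domain, and take $b\ge2c+2$ as in (Q3). No two distinct holes both cross an annulus whose radii have ratio $b$. Let $F_0$ be the union of $\overline B(0,b^{-2})$ and the holes that meet it. Let $F_\infty$ be the union of $\widehat{\mathbb C}\setminus B(0,b^2)$ and the holes that meet it. Both sets are closed, and each contains at most one hole that meets $\{1/b<|z|<b\}$. By (Q3), neither set separates $z_1$ from $z_2$.

Nor does their union. If they are disjoint, this is (T1). Otherwise one hole reaches both $\overline B(0,b^{-2})$ and $\widehat{\mathbb C}\setminus B(0,b^2)$. It is then the exceptional hole of both sets, and (Q3) applies again.

By (T2), each component of $F_0\cup F_\infty\cup(\widehat{\mathbb C}\setminus D)$ is a hole or lies in $F_0\cup F_\infty$. None of these components separates $z_1$ from $z_2$. By (T1), the two points can be joined in $D\cap\{b^{-2}<|z|<b^2\}$.

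For the second assertion, suppose that the component $U$ of $D\cap\{1/c<|z|<c\}$ containing $z_1$ omits $z_2=e^{i\theta}z_1$, where $|\theta|\le\pi$. Define
$$f(z)=z\exp\Big(i\theta\Big(1-\frac{|\log|z||}{\log c}\Big)\Big)\quad\text{on }U,\qquad f(z)=z\quad\text{on }D\setminus U.$$
Then $f$ is locally $(1+\pi/\log c)$-bilipschitz and $f(z_1)=f(z_2)$. In a rigid domain this bounds $c$. $\square$

**Proposition 3.7.** *If $\sigma(D)\ge s>0$, then $D$ is a $c$-separated quasicircle domain with $c=c(s)$.*

*Proof.* We first reduce the quasidisk condition to Gehring's theorem. Let $E$ be a nondegenerate hole and $\Omega=\widehat{\mathbb C}\setminus E$. Let $f$ be locally injective and meromorphic in $\Omega$, with $\sup|S_f|\rho_\Omega^{-2}<s$. Since $\rho_\Omega\le\rho_D$, it is injective in $D$.

By (T3), any two points of $\Omega$ lie in a Jordan domain $V$ with $\overline V\subset\Omega$ and $\partial V\subset D$. As $f$ is injective near $\partial V$, the Schoenflies theorem extends $f|_{\overline V}$ to a local homeomorphism $\widehat{\mathbb C}\to\widehat{\mathbb C}$. Such a map is a homeomorphism. Hence $\sigma(\Omega)\ge s$, and Theorem 2.1 shows that $E$ is a closed quasidisk, quantitatively.

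It remains to prove the separation. Let $b$ be as in (Q1) and (Q2), and put $t=100b$. Constants below depend only on $s$. Let $E_1,E_2$ be distinct nondegenerate holes, $r=\operatorname{dist}(E_1,E_2)$ and $R=\frac13\min_i\operatorname{diam}E_i$. We assume that $R/r\ge6t^{2n}$ for an integer $n\ge1$, and bound $n$.

Choose $x,x'\in E_1$ and $y,y'\in E_2$ with $|y-x|=r$, $|x'-x|=R$ and $|y'-x|=R/2$. Apply a suitable multiple of $(z-x)/(z-x')$. We may then assume that $0,\infty\in E_1$ and that $E_2$ meets both circles $|z|=t^{\pm n}$.

By (Q1), for $i=1,2$ and $1\le j\le n$ there are $\alpha_{ij},\beta_{ij}\in E_i$ with
$$\tfrac12\le t^{j}|\alpha_{ij}|\le2,\qquad\tfrac12\le t^{-j}|\beta_{ij}|\le2,$$
such that each of these points $p$ satisfies
$$|z-p|\ge(|z|+|p|)/C\quad\text{for }z\in D. \tag{3.5}$$
Put
$$g_j(z)=\frac{z-\alpha_{1j}}{z-\alpha_{2j}}\cdot\frac{1-z/\beta_{2j}}{1-z/\beta_{1j}}.$$
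Each $E_i$ contains one zero and one pole of $g_j$, so $g_j$ has a holomorphic logarithm $u_j$ in $D$. Since $|g_j-1|\le1/2$ on $\mathbb T$, we can write
$$u_j=\operatorname{Log}g_j+2\pi i\nu_j\quad\text{on }D\cap\mathbb T,$$
with integer-valued $\nu_j$.

The function $\nu_1$ is not constant. Indeed, the first factor of $g_1$ has a logarithm $l_1$ in $|z|\ge1$ vanishing at $\infty$, and the second has a logarithm $l_2$ in $|z|\le1$ vanishing at $0$. If $\nu_1$ were constant, then $l_1$ and $u_1-l_2-2\pi i\nu_1$ would together define a continuous logarithm of the first factor in $D$. This is impossible, because a Jordan curve in $D$ separates $E_1$ from $E_2$. Fix $z_1,z_2\in D\cap\mathbb T$ with $\nu_1(z_1)\ne\nu_1(z_2)$.

By (Q2), we can join $\alpha_{ij}$ to $\alpha_{i1}$, and $\beta_{ij}$ to $\beta_{i1}$, in $E_i\setminus\mathbb T$. So $g_j/g_1$ has a continuous logarithm on $D\cup\mathbb T$, and $\nu_j-\nu_1$ is constant. Consequently, $u=\frac1n\sum_ju_j$ satisfies $|u(z_1)-u(z_2)|\ge2\pi-2>\pi$. We can therefore choose $\lambda\in\mathbb C$, $|\lambda|\le1$, such that $f(z)=ze^{\lambda u(z)}$ has $f(z_1)=f(z_2)$.

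The function $\varphi=\lambda zu'$ is rational:
$$\varphi(z)=\frac\lambda n\sum_{j=1}^n\Big(\frac{(\alpha_{1j}-\alpha_{2j})z}{(z-\alpha_{1j})(z-\alpha_{2j})}-\frac{(\beta_{1j}-\beta_{2j})z}{(z-\beta_{1j})(z-\beta_{2j})}\Big).$$
For $z\in D$, (3.5) gives
$$|\varphi|\le\frac Cn\sum_{j\in\mathbb Z}\frac{t^j|z|}{(t^j+|z|)^2}\le\frac {C}n\quad\text{on }B(z,|z|/C).$$
For large $n$ it follows that $f'=e^{\lambda u}(1+\varphi)\ne0$. Since $f''/f'=\varphi/z+\varphi'/(1+\varphi)$, Cauchy's estimates give $|S_f(z)|\le C/(n|z|^2)$. On the other hand,
$$\rho_D(z)\ge\rho_{\widehat{\mathbb C}\setminus E_1}(z)\ge\frac1{4|z|}.$$
Thus $s\le C/n$, which bounds $n$. $\square$

**Proof of Theorem 1.2.** The inequality $\rho_D\le1/d$ gives $(2)\Rightarrow(1)$, and Proposition 3.7 gives $(1)\Rightarrow(4)$. By Lemma 3.6, each of (3) and (4) implies (5). In a John domain, (5) implies (2) and (3) by Lemma 3.2 and Proposition 3.5. $\square$

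### 3.3. A family of perforated domains

The construction has three parameters, to be fixed in the proof of Theorem 1.3. They are an integer $M\ge2$ and two powers $K,G$ of $3$, with $K\ge3^5$ and $G\ge1000K$. Put
$$r_j=G^{-1}K^{-2(j-1)}\quad(1\le j\le M),\qquad h=r_M/G.$$

A *$t$-square* is a closed axis-parallel square of side $t$ with center in $t\mathbb Z^2$. As $t$ runs over the powers of $1/3$, these grids are nested. A $t$-square $S$ with center $p$ contains the curve
$$\Gamma_S=\Big\{p+t\Big(x+\frac i2\sin2\pi Kx\Big):\ |x|\le\frac12-\frac1K\Big\}.$$
Every point of $S$ lies within $2t/K$ of $\Gamma_S$.

For a square $Q$, let $H_Q$ be the concentric closed square of one third the size. Let $W$ be the closed square of side $9G$ centered at $0$, and let $\mathcal A_0$ be the set of $1$-squares in $W$. Inductively, let $\mathcal A_{k+1}$ consist of the $h^{k+1}$-squares that

- lie in some $Q\in\mathcal A_k$ but are not contained in $H_Q$, and
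- have distance at least $h^{k+1}$ from $\Gamma_S$ for every $h^kr_j$-square $S$, $1\le j\le M$.

The squares $H_Q$, $Q\in\bigcup_k\mathcal A_k$, are pairwise disjoint. Hence
$$D_N=\mathbb C\setminus\bigcup_{k\le N}\ \bigcup_{Q\in\mathcal A_k}H_Q$$
is a finitely connected domain. For $Q\in\mathcal A_k$, we say that the hole $H_Q$ has level $k$. Holes of level less than $k$ are unions of $h^k$-squares. Holes of level at least $k$ lie in the interiors of members of $\mathcal A_k$.

The curves $\Gamma_S$ are responsible for Theorem 1.3. A function with small Schwarzian derivative is nearly Möbius along them. This is a strong restriction in $D_N$, where each curve almost fills its square. It is a weak one after the stretch $A$, which pulls the folds apart.

### 3.4. Univalence before stretching

We first prove a linear estimate. Let
$$\Omega=\{x+iy:\ 1/6<\max(|x|,|y|)<1/2\}.$$
For a bounded measurable function $v:\Omega\to\mathbb C$, put
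$$\omega(X)=\inf_{P\in\mathcal P}\ \sup_{X\cap\Omega}|v-P|.$$

**Lemma 3.8.** *There is an absolute constant $C_1\ge1$ with the following property. Suppose that $\omega(S)\le h$ for every $h$-square $S\subset\overline\Omega$, and $\omega(\Gamma_S)\le h$ for every $r_j$-square $S\subset\Omega$, $1\le j\le M$. Then, with $\lambda=C_1K^{-1/2}$,*
$$\omega(\Omega)\le\Theta:=C_1(MK^6+G^3)\,G\,\lambda^{M-1}.$$

*Proof.* All constants in this proof are absolute. If $P\in\mathcal P$ is bounded by $\eta$ on a segment of length $t$, then $|P|\le Cn^2\eta$ within distance $nt$ of the segment, for $n\ge1$. Let $S_0,\dots,S_n\subset\overline\Omega$ be a chain of $t$-squares, consecutive ones sharing a side, and let $|v-P_i|\le\eta$ on $S_i\cap\Omega$. It follows that
$$|P_0-P_n|\le Cn^3\eta\quad\text{within distance }O(nt)\text{ of the chain}. \tag{3.6}$$
In particular, $\omega(S)\le C_2G^3h=C_2G^2r_M$ for every $r_M$-square $S\subset\overline\Omega$, where $C_2\ge1$.

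Call a $t$-square in $\Omega$ *deep* if its $\ell^\infty$-distance from $\partial\Omega$ is at least $20t$. We claim that
$$\omega(Q)\le x_jr_j\quad\text{for all deep }r_j\text{-squares }Q,\qquad x_j:=C_2G^2\lambda^{M-j}. \tag{3.7}$$
This holds for $j=M$. Assume it for $j+1$, and note that $h\le x_{j+1}r_{j+1}$ because $\lambda K^2\ge1$. Let $Q$ be a deep $r_j$-square. Rescale the plane so that $Q$ has side $1$, divide $v$ by $x_{j+1}r_j$, and put $s=K^{-2}$. Within $\ell^\infty$-distance $15$ of $Q$, we then have $\omega(S)\le s$ for all $s$-squares and $\omega(\Gamma_S)\le s$ for all $1$-squares.

Let $w$ be the convolution of $v$ with a standard radial mollifier supported in $B(0,s)$. This convolution preserves $\mathcal P$. On each block of $3\times3$ $s$-squares, $v$ is within $Cs$ of a member of $\mathcal P$. Therefore
$$|w-v|\le Cs\quad\text{and}\quad|\bar\partial w|\le C$$
within $\ell^\infty$-distance $14$ of $Q$.

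Let $\omega_n$ be the maximum of $\omega(S)$ over the $1$-squares $S$ whose centers are within $\ell^\infty$-distance $n$ of the center of $Q$. Take such a square $S$, with $n\le8$. There is $P\in\mathcal P$ such that $u=w-P$ satisfies $|u|\le C(1+\omega_{n+1})$ on the $3\times3$ block about $S$. By the Cauchy–Pompeiu formula,
$$|u(z)-u(z')|\le C(1+\omega_{n+1})|z-z'|^{1/2}\quad\text{for }z,z'\in S.$$
There is also $\widetilde P\in\mathcal P$ with $|u-\widetilde P|\le Cs$ on $\Gamma_S$. This curve contains three points at mutual distances at least $1/4$, so $\widetilde P$ is $C(1+\omega_{n+1})$-Lipschitz on $S$. Since $\Gamma_S$ is $2/K$-dense in $S$, we obtain
$$\omega_n\le CK^{-1/2}(1+\omega_{n+1}),\qquad0\le n\le8.$$
By (3.6), $\omega_9\le CK^6s=CK^4$. Nine iterations give
$$\omega_0\le CK^{-1/2}+CK^{-9/2}K^4\le C_1K^{-1/2}$$
if $C_1$ is large enough. This proves (3.7).

Since $K^{-2}\le\lambda$, we have $x_jr_j\le\eta:=C_2G\lambda^{M-1}$ for all $j$. Fix $z\in\Omega$. For each $j$, choose a deep $r_j$-square $S_j$ within distance $30r_j$ of $z$, and $P_j\in\mathcal P$ with $|v-P_j|\le\eta$ on $S_j$. Our bound for $r_M$-squares holds up to $\partial\Omega$, so $|v(z)-P_M(z)|\le C\eta$.

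The deep squares of each size tile a square frame. Hence $S_{j+1}$ is joined to an $r_{j+1}$-square $S'\subset S_j$ by a chain of at most $CK^2$ deep $r_{j+1}$-squares. The polynomial belonging to $S'$ differs from $P_j$ by at most $2\eta$ on $S'$, and thus by at most $CK^4\eta$ at $z$. Together with (3.6), this gives
$$|P_{j+1}(z)-P_j(z)|\le CK^6\eta.$$
Finally, let $P$ belong to one fixed deep $r_1$-square. A chain of length at most $CG$ gives $|P_1(z)-P(z)|\le CG^3\eta$. Summing, we find $|v(z)-P(z)|\le C(MK^6+G^3)\eta$, as required. $\square$

Let $W'$ be the interior of $3W$.

**Proposition 3.9.** *If $\Theta\le1/10$, then there is $\varepsilon>0$, independent of $N$, such that every $\varepsilon$-Möbius map of $D_N\cap W'$ is injective.*

*Proof.* Here constants may depend on $K,G,M$, but not on $N$ or $k$. We choose $\delta>0$ small, and then $\varepsilon$ small in terms of $\delta$. We claim that, for every $k\ge0$,
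$$e(Q)\le\delta h^k\quad\text{for each }h^k\text{-square }Q\subset3W\text{ not contained in a hole of }D_N. \tag{3.8}$$
If two such squares share a side, then that side, without its endpoints, lies in $D_N\cap W'$. So Lemma 3.1 applies to them.

Suppose first that $k>N$ or $Q\notin\mathcal A_k$. Then the interior of $Q$ lies in $D_N$. Apply Lemma 3.3 in this interior to the segments ending at the center. By continuity, $e(Q)\le C\varepsilon h^k\le\delta h^k$.

For the remaining squares we use downward induction. Let $Q\in\mathcal A_k$ with $k\le N$, and assume (3.8) for $k+1$. Normalize $Q$ to be the $1$-square centered at $0$, keeping the notation $D_N$. The interior of $Q\setminus H_Q$ is then $\Omega$, and $e(S)\le\delta h$ for all $h$-squares $S\subset\overline\Omega$.

If $S\subset\Omega$ is an $r_j$-square, then $\Gamma_S$ lies in $\Omega\cap D_N$ at distance at least $h$ from its boundary. Hence $\Gamma_S$ satisfies (1.1) in this domain, with a constant depending only on the parameters. Lemma 3.3 gives $e(\Gamma_S)\le C\varepsilon\le\delta h$.

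Repeated use of Lemma 3.1 yields $T$ with $|Tf-\mathrm{id}|\le C\delta$ on $\Omega\cap D_N$. Let $X$ be one of the above $h$-squares or curves. By (3.2), there is $P_X\in\mathcal P$ with
$$|Tf-\mathrm{id}-P_X|\le2\delta h+C\delta^2\le3\delta h\quad\text{on }X\cap\Omega\cap D_N.$$
Define $v=(Tf-\mathrm{id})/(3\delta)$ on $\Omega\cap D_N$. Each hole in $\Omega$ lies in the interior of an $h$-square $S$, and on that hole we put $v=P_S/(3\delta)$. Lemma 3.8 applies to $v$. Therefore
$$|Tf-\mathrm{id}-P|\le\delta/2\quad\text{on }\Omega\cap D_N$$
for some $P\in\mathcal P$, whose coefficients are necessarily $O(\delta)$. By the expansion in (3.3), there is a Möbius transformation $V=\mathrm{id}-P+O(\delta^2)$ near $Q$. Then
$$|VTf-\mathrm{id}|\le\delta/2+C\delta^2\le\delta\quad\text{on }\Omega\cap D_N,$$
and (3.8) follows by continuity.

Now let $x,y\in D_N\cap W'$ be distinct. If $|x-y|\ge1$, then (3.8) for $k=0$ and Lemma 3.1 give $e(\{x,y\})\le C\delta<1/2$. Otherwise, choose $k\ge0$ with $h^{k+1}\le|x-y|<h^k$. The points lie in two intersecting squares covered by (3.8). If these share only a vertex, then one of the other two squares at that vertex is also covered by (3.8), because the holes are disjoint squares. In all cases,
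$$e(\{x,y\})\le C\delta h^k<h^{k+1}/2.$$
By (3.1), $f$ is injective. $\square$

### 3.5. Failure of univalence after stretching

We now work in the variable $\zeta=\xi+i\eta=A(z)$, with the lattice $\Lambda=A(\mathbb Z^2)$. A function is *complex affine* if it has the form $\alpha\zeta+\beta$.

Choose smooth nonnegative functions $\psi_1,\psi_2$ on $\mathbb R$, whose first three derivatives are bounded by absolute constants, such that
$$\sum_{n\in\mathbb Z}\psi_1(\xi-Kn)=\sum_{n\in\mathbb Z}\psi_2(\eta-n)=1.$$
We require that $\psi_1=1$ for $|\xi|\le(K-1)/2$ and $\psi_1=0$ for $|\xi|\ge(K+1)/2$. Likewise, $\psi_2=1$ for $|\eta|\le1/4$ and $\psi_2=0$ for $|\eta|\ge3/4$. The $\Lambda$-translates of
$$\psi(\zeta)=\psi_1(\xi)\,\psi_2\big(\eta-\tfrac12\sin2\pi\xi\big)$$
form a partition of unity. For $v\in C^\infty(\mathbb C)$, put
$$I_tv(\zeta)=\sum_{p\in t\Lambda}\psi\Big(\frac{\zeta-p}t\Big)\,l_p(\zeta),\qquad l_p(\zeta)=v(p)+v_\xi(p)(\zeta-p).$$

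**Lemma 3.10.** *There is an absolute constant $C_0\ge3$, which we take to be a power of $3$, such that the following hold.*

1. *For every $t$-square $S$, the function $I_tv$ is complex affine in the $t/20$-neighborhood of $A(\Gamma_S)$.*
2. *If $v$ is complex affine in $B(\zeta,2Kt)$, then $I_tv(\zeta)=v(\zeta)$.*
3. *If $|\bar\partial v|\le m$ and $|\nabla^2v|\le m'$ in $B(\zeta,2Kt)$, then at $\zeta$ each of*
$$t^{-1}|I_tv-v|,\quad|\nabla(I_tv-v)|,\quad|\bar\partial I_tv|,\quad t|\nabla^2I_tv|,\quad t^2|\nabla^3I_tv|$$
*is at most $\frac12C_0(m+K^2tm')$.*

*Proof.* In the neighborhood in (1), one member of the partition of unity equals $1$. At any point $\zeta$, at most four members contribute, and their lattice points satisfy $|\zeta-p|<2Kt$ and $|\operatorname{Im}(\zeta-p)|\le2t$. This gives (2).

Since $|v_\eta-iv_\xi|=2|\bar\partial v|$, Taylor's formula shows that at $\zeta$
$$|l_p-v|\le Ct(m+K^2tm'),\qquad|\nabla(l_p-v)|\le C(m+Ktm').$$
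Let $l$ be the real first-order Taylor polynomial of $v$ at $\zeta$. Then $I_tv-l=\sum_p\psi((\cdot-p)/t)(l_p-l)$. The first three derivatives of $\psi$ are bounded independently of $K$, so Leibniz's rule gives (3). $\square$

Our second operator is a periodic corrector, as used in homogenization. The equation $\bar\partial\chi=g$ is solvable on $\mathbb C/\Lambda$ for every smooth $g$ of mean zero. Thus there is a smooth $\Lambda$-periodic function $\chi$, depending only on $K$, with $\bar\partial\chi=-1$ outside the disks $B(p,1/20)$, $p\in\Lambda$. Put
$$J_tv(\zeta)=v(\zeta)+t\chi(\zeta/t)\,\bar\partial v(\zeta).$$
Then
$$\bar\partial J_tv=\big(1+(\bar\partial\chi)(\zeta/t)\big)\bar\partial v+t\chi(\zeta/t)\,\bar\partial^2v. \tag{3.9}$$

**Proposition 3.11.** *Fix $K$, and let $G=C_0^{2M}$ with $M$ sufficiently large. For all large $N$, there is a locally injective holomorphic function $f_N$ in $A(D_N)$ that is not injective in $A(D_N\cap W)$ and satisfies*
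$$|S_{f_N}(\zeta)|\le\frac{CN2^{-N}}{\operatorname{dist}(\zeta,\partial A(D_N))^2},$$
*where $C$ is independent of $N$.*

*Proof.* We write $C_K,c_K$ for positive constants depending only on $K$. Let $F_k$ be the closure of $A(D_k)$, and let $F_k[t]$ be its open $t$-neighborhood.

*Step 1: the initial map.* Take a smooth cutoff $\kappa$ that vanishes near $0$ and for $|\zeta|\ge2G$, and equals $1$ for $1/20\le|\zeta|\le G$. We may assume that $|\nabla^i\kappa|\le CG^{-i}$ for $|\zeta|\ge G$ and $i\le2$, with $C$ absolute. Put
$$v_0(\zeta)=\zeta+K^2\kappa(\zeta)/\zeta.$$
The pole $0$ and the critical points $\pm K$ of $\zeta+K^2/\zeta$ are centers of holes of $A(D_0)$. Hence $|\partial v_0|\ge c_K$ on $F_0$ when $M$ is large.

Let $\zeta_0=Ke^{i\theta}$, where $\theta=\arcsin(1/(2K))$. Then $v_0(\zeta_0)=v_0(\bar\zeta_0)$, and
$$v_0'(\zeta_0)/v_0'(\bar\zeta_0)=-e^{-2i\theta}\notin\mathbb R.$$
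So the images of two short horizontal segments through $\zeta_0$ and $\bar\zeta_0$ cross transversally. These segments lie on the lines $\eta=\pm1/2$, and hence in $A(D_N\cap W)$ for all $N$. A transversal crossing persists under uniformly small perturbations. After decreasing $c_K$, no continuous map within $c_K$ of $v_0$ on the two segments is injective on their union.

*Step 2: the iteration.* Define
$$u_k=I_{h^kr_M}\cdots I_{h^kr_1}v_k,\qquad v_{k+1}=J_{h^{k+1}}u_k.$$
Call an $h^k$-square *idle* if it is neither in $\mathcal A_k$ nor contained in a hole of $D_k$. We claim that
$$v_k\text{ is complex affine in }B(\zeta,h^k)\text{ whenever }\zeta\in A(Q)\text{ and }Q\text{ is an idle }h^k\text{-square}, \tag{3.10}$$
and that the same holds for $u_{k-1}$ if $k\ge1$.

This is clear for $k=0$. By Lemma 3.10(2), applying $I_t$ reduces the radius of a disk on which a function is complex affine by at most $2Kt$. The operator $J_t$ does not change the function on such a disk.

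Assume (3.10) for $k$, and let $\zeta\in A(Q)$ for an idle $h^{k+1}$-square $Q$. If $Q$ lies in an idle $h^k$-square, then $u_k$ is complex affine about $\zeta$ up to the radius $h^k(1-4K/G)\ge h^{k+1}$. Otherwise, $Q$ is within $h^{k+1}$ of $\Gamma_S$ for some $t$-square $S$ with $t=h^kr_j$. Then $\zeta$ is within $3Kh^{k+1}\le3Kt/G$ of $A(\Gamma_S)$. By Lemma 3.10(1) and (2), $u_k$ is complex affine about $\zeta$ up to the radius
$$t\Big(\frac1{20}-\frac{3K}G-\frac4K\Big)\ge\frac tG\ge h^{k+1}.$$
This proves the claim.

*Step 3: decay.* Put
$$m_k=\sup_{F_k[h^k/10]}|\bar\partial v_k|+\frac{K^2h^k}G\sup_{F_k[h^k/10]}|\nabla^2v_k|.$$
Then $m_0\le C_K/G$. Apply Lemma 3.10(3) $M$ times, using $r_1=1/G$ and $K^2r_{j+1}=r_j$. The neighborhood on which the estimates hold shrinks in total by at most $4Kh^k/G<h^k/20$. Thus, on $F_k[h^k/20]$ and with $t=h^kr_M$,
$$|\bar\partial u_k|+t|\nabla^2u_k|+t^2|\nabla^3u_k|+|u_k-v_k|+|\nabla(u_k-v_k)|\le5C_0^Mm_k.$$
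Let $\tau=h^{k+1}=t/G$. On the same set, the definition of $J_\tau$ gives
$$|v_{k+1}-v_k|+|\nabla(v_{k+1}-v_k)|+\tau|\nabla^2v_{k+1}|\le C_KC_0^Mm_k. \tag{3.11}$$

Consider (3.9) for $J_\tau u_k$. Its first term vanishes outside the disks $B(A(p),\tau/20)$, where $p$ is the center of a $\tau$-square $Q$. If $Q$ is idle, then $\bar\partial u_k=0$ on this disk by Step 2. If $Q$ is not idle, then $B(A(p),\tau/6)$ misses $F_{k+1}$. Since $1/6-1/20>1/10$, the first term vanishes throughout $F_{k+1}[\tau/10]$. The second term is at most $C_KC_0^Mm_k/G$ there. Together with (3.11), this yields
$$m_{k+1}\le C_K\frac{C_0^M}G\,m_k=C_KC_0^{-M}m_k\le\frac{m_k}2$$
when $M$ is large. Summing (3.11) and increasing $M$ if necessary, we get, for every $N$,
$$|v_N-v_0|+|\partial(v_N-v_0)|\le C_KC_0^{-M}\le c_K/4\quad\text{on }F_N. \tag{3.12}$$

*Step 4: holomorphic correction.* From now on $M$ is fixed, $N\ge1$, and $C$ is independent of $N$. Take a smooth cutoff $0\le\kappa_N\le1$ that equals $1$ on $F_N$, is supported in $F_N[h^N/10]$, and has $|\nabla\kappa_N|\le Ch^{-N}$. By Steps 2 and 3, the function $\mu=\kappa_N\bar\partial v_N$ is supported in $A(W)$, and
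$$|\mu|+h^N|\nabla\mu|\le C2^{-N}.$$
Its Cauchy transform $w=\mu*\frac1{\pi\zeta}$ satisfies $\bar\partial w=\mu$ and $|w|\le C2^{-N}$. Splitting the principal value integral for $\partial w$ at radius $h^N$, we obtain
$$|\partial w|\le C2^{-N}\big(1+\log h^{-N}\big)\le CN2^{-N}.$$
The function $f_N=v_N-w$ is holomorphic in $A(D_N)$. For large $N$, Step 1 and (3.12) show that $|f_N'|\ge c_K/2$ and that $f_N$ is not injective in $A(D_N\cap W)$.

Let $\zeta\in A(D_N)$ have distance $d$ from the boundary, and put $B=B(\zeta,d/2)$. If $B$ meets $A(Q)$ for some $Q\in\mathcal A_N$, then $d\le2Kh^N$. By Step 3, the oscillation of $\partial v_N$ on $B$ is then at most $C2^{-N}$. Otherwise $B$ is covered by images of idle $h^N$-squares, and $\partial v_N$ is constant on $B$ by (3.10). In both cases the oscillation of $f_N'$ on $B$ is at most $CN2^{-N}$. Cauchy's estimates give
$$d\,|f_N''(\zeta)|+d^2|f_N'''(\zeta)|\le CN2^{-N},$$
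and the bound for $S_{f_N}$ follows. $\square$

**Proof of Theorem 1.3.** Since $C_0$ and $C_1$ are absolute, we can fix a power $K\ge3^5$ of $3$ with $C_0^8\lambda\le1/2$. For $G=C_0^{2M}$ we then have $G^4\lambda^M\le2^{-M}$, so $\Theta\to0$ as $M\to\infty$. Fix $M$ so large that $G\ge1000K$ and both Propositions 3.9 and 3.11 apply.

For $N\ge1$, let $\phi_N(z)=4^{-N}(1+z/(100G))$. The squares $\phi_N(3W)$ are pairwise disjoint and lie in the unit disk. Define
$$D=B(0,1)\setminus\Big(\{0\}\cup\bigcup_N\phi_N(\mathbb C\setminus D_N)\Big),\qquad D^*=B(0,1)\setminus\Big(\{0\}\cup\bigcup_N\phi_N(W)\Big).$$

We first show that $\sigma(D)>0$. The sizes and mutual gaps of consecutive squares $\phi_N(W)$ are comparable to their distances from $0$. So the subdomain $D^*$ is a John domain and a separated quasicircle domain. Let $|S_f|\le\varepsilon\rho_D^2$ in $D$, with $\varepsilon$ small. By Theorem 1.2, $f$ is injective in $D^*$. By Lemma 3.2 and Proposition 3.9, it is also injective in each $D\cap\phi_N(W')$.

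Let $V_N$ be the interior of $\phi_N(2W)$. The Jordan curve $f(\partial V_N)$ has $f(D^*\cap V_N)$ on one side, which we call $\Delta_N$, and $f(D^*\setminus\overline{V}_N)$ on the other. The domains $\Delta_N$ are pairwise disjoint, because the boundary of each lies outside the closures of the others. The connected set $f(D\cap V_N)$ misses $f(\partial V_N)$, so it lies in $\Delta_N$. Hence $f$ is injective in $D$, and $\sigma(D)>0$.

Next we check uniform perfectness. For each $j\le k$, a point in a hole of $D_N$ of level $k$ lies within $2h^j$ of a hole of side $h^j/3$. Also, $D$ has a hole of side $4^{-N}/(300G)$ centered at $4^{-N}$ for every $N$. Consequently, each disk $B(z,r)$ with $z\in\partial D$ and $r\le1$ contains a subcontinuum of $\partial D$ of diameter at least $r/C$. Thus $\partial D$ and $\partial A(D)$ are uniformly perfect.

Finally, $\widetilde\phi_N=A\phi_NA^{-1}$ is a similarity, and $A(D)\subset\widetilde\phi_N(A(D_N))$. For large $N$, the function $g_N=f_N\circ\widetilde\phi_N^{-1}$ is holomorphic and locally injective in $A(D)$, but not injective. By Proposition 3.11 and uniform perfectness,
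$$|S_{g_N}|\le CN2^{-N}\rho_{A(D)}^2.$$
Letting $N\to\infty$ gives $\sigma(A(D))=0$. $\square$

## 4. Proofs of Corollaries 1.4 and 1.5

**4.1. Proof of Corollary 1.4.** A quasiconformal map $g$ of $\mathbb C$ is $\eta$-quasisymmetric for some $\eta$. It preserves quasidisks and bounded John domains [16]. Suppose that two holes satisfy $\operatorname{diam}E\le c\operatorname{dist}(E,F)$. Then
$$\operatorname{diam}g(E)\le2\eta(c)\,|g(x)-g(y)|$$
for all $x\in E$ and $y\in F\cap\mathbb C$. Hence $g$ preserves condition (4) of Theorem 1.2, and with it conditions (1) and (3). $\square$

**4.2. Proof of Corollary 1.5.** Let $D$, $A$ and $K$ be as in Theorem 1.3. Choose $n$ with $K^{1/n}\le L$, and put $A_n(x+iy)=K^{1/n}x+iy$. This map is $L$-bilipschitz, and its $n$-th iterate is $A$. Therefore there is $0\le j<n$ such that $\sigma(A_n^j(D))>0$ and $\sigma(A_n^{j+1}(D))=0$. The domain $A_n^j(D)$ and the map $A_n$ have the required properties. $\square$
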